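\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pt}{\partial_t}
\newcommand{\bp}{\overline{\partial}{}}
\newcommand{\bDelta}{\overline{\Delta}}
\newcommand{\norm}[1]{\Vert#1\Vert}
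\newcommand{\bn}[2]{\Vert#1\Vert_{#2,\Ga_1}}

\title[Free-boundary Euler]{A short proof of the a priori estimates for the
free-boundary Euler equations with surface tension in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the a priori estimate of Disconzi and Kukavica for
three-dimensional incompressible Euler flow with a capillary free surface. The initial
velocity may be rotational. It is measured in $H^3$, and its normal component on the
free surface in $H^4$. The proof uses one energy, one div-curl inequality on a flat
channel, and the linearization of the mean curvature. It gives slightly more than the
original statement: the Lagrangian acceleration is bounded in $H^3$, so that the
vorticity never has to be estimated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

This paper contains a new proof of the main theorem of Disconzi and Kukavica \cite{DK},
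an a priori estimate for an ideal fluid with surface tension whose Lagrangian velocity
lies in $H^3$.

The velocity $u$ and the pressure $p$ of such a fluid, occupying a region $\Om(t)$, obey
\begin{equation}\label{Euler}
\begin{aligned}
\pt u+u\cdot\nabla u+\nabla p=0,\qquad \dive u&=0 &&\text{in }\Om(t),\\
p&=\si\cH &&\text{on the free surface}.
\end{aligned}
\end{equation}
Here $\si>0$ is a constant and $\cH$ is the sum of the principal curvatures of the free
surface, which is carried by the flow of $u$.

For the irrotational problem at low regularity, see Alazard, Burq, and Zuily \cite{ABZ}.
Rotational solutions were constructed by Schweizer \cite{Sch} and by Coutand and
Shkoller \cite{CoSh}, using energies for the time-differentiated equations. Shatah and
Zeng \cite{SZ1,SZ2} treated $H^3$ velocities in Eulerian variables, with an energy built
from the vorticity and the harmonic extension of the mean curvature. In Lagrangian
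variables, Ignatova and Kukavica \cite{IK} closed the estimates in $H^{3.5}$, and
Disconzi and Kukavica \cite{DK} in $H^3$, with control of three time derivatives of the
velocity. Disconzi, Kukavica, and Tuffaha \cite{DKT} later reached $H^{2.5+\delta}$, with
control of two time derivatives. Two is also the number in the recent $H^3$ estimate of
Luo and Yang \cite{LY} for magnetohydrodynamics. Among the energies of Julin and La Manna
\cite{JL} there is one that bounds three material derivatives of $u$ in the same Sobolev
orders as below, but it involves the $H^4$ norm of $u$.

Our purpose is to simplify the proof of the theorem in \cite{DK}. That proof combines two
energy estimates, with many integrations by parts in time, three Neumann problems for the
pressure, a gain of boundary regularity from elliptic theory with rough coefficients, and
the Cauchy invariance. We replace these by two observations.

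First, the acceleration $\pt v$ of a fluid particle can be bounded in $H^3$, rather than
in $H^{2.5}$ as in \cite{DK}. The $H^3$ bound on the Lagrangian velocity $v$ then follows
by integration in time. For a fixed domain, this absence of a loss of derivatives goes
back to Ebin and Marsden \cite{EM}.

Second, everything is controlled by two scalar functions on the free surface: the second
time derivative $\pt^2q$ of the Lagrangian pressure and the normal component $\psi$ of
$\pt^2v$. They satisfy
\begin{equation}\label{model}
\pt(\pt^2q)-\si L\psi\in H^{0.5},\qquad \pt\psi+\mathcal N\pt^2q\in H^1,
\end{equation}
where $L$ is a shifted Jacobi operator and $\mathcal N$ is a Dirichlet-to-Neumann
operator. Both are symmetric and positive, and the errors in \eqref{model} lie in the
corresponding energy space $H^{0.5}\times H^1$. The energy estimate therefore takes a few
lines.

The ingredients have precedents. Extending the curvature into the fluid by an elliptic
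equation is an idea of \cite{SZ1}, and the Dirichlet integral of $\psi$ appears in the
energy of \cite{JL}, following \cite{Sch}. Recovering interior norms from div-curl
inequalities, with the flow map treated as a perturbation of the identity, is the
approach of \cite{CoSh,IK,DK}. No result of these papers is used below. We rely only on
standard properties of Sobolev spaces and on the solvability of an elliptic equation with
smooth coefficients.

Section~\ref{sec_main} states the theorem, and Section~\ref{sec_aux} collects three
elementary lemmas. The two relations in \eqref{model} come from
Sections~\ref{sec_pressure} and~\ref{sec_divcurl}. The energy is estimated in
Section~\ref{sec_energy}, its initial value in Section~\ref{sec_zero}, and the proof is
completed in Section~\ref{sec_proof}.

\section{The Lagrangian system and the main result}\label{sec_main}

As in \cite{DK}, the fluid initially fills $\Om=\TT^2\times(0,1)$, with rigid bottom
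$\Ga_0=\TT^2\times\{0\}$ and free top $\Ga_1=\TT^2\times\{1\}$. Let $\eta$ be the flow of
$u$, and set $v=u\circ\eta=\pt\eta$ and $q=p\circ\eta$.

\begin{notation}
We sum over repeated indices, with Greek ones in $\{1,2,3\}$ and Latin ones in $\{1,2\}$.
We write $\bp=(\partial_1,\partial_2)$, $\bDelta=\partial_i\partial_i$, and
$\overline X=(X_1,X_2)$ for a vector $X\in\RR^3$. The norms of $H^s(\Om)$ and
$H^s(\Ga_1)$ are $\norm{\cdot}_s$ and $\bn{\cdot}{s}$. Integrals are taken with respect
to the flat measures.
\end{notation}

Let $a=(\nabla\eta)^{-1}$, so that $a_{\mu\al}\partial_\nu\eta_\al=\delta_{\mu\nu}$, and
put $D_\al=a_{\mu\al}\partial_\mu$. The $D_\al$ are the Eulerian derivatives written in
Lagrangian coordinates, and hence they commute with each other. On $\Ga_1$, the induced
metric, the unit normal, and the second fundamental form are
\[
g_{ij}=\partial_i\eta\cdot\partial_j\eta,\qquad
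n=\frac{\partial_1\eta\times\partial_2\eta}{\sqrt g},\qquad
b_{ij}=-n\cdot\partial_i\partial_j\eta,
\]
where $g=\det(g_{ij})$. With $(g^{ij})=(g_{ij})^{-1}$, we set
\[
\cH=g^{ij}b_{ij},\qquad |b|^2=g^{ik}g^{jl}b_{ij}b_{kl},\qquad
\Delta_gf=\frac1{\sqrt g}\,\partial_i(\sqrt g\,g^{ij}\partial_jf).
\]
The Lagrangian form of \eqref{Euler} is
\begin{subequations}\label{system}
\begin{alignat}{2}
\pt v+Dq&=0 &\quad&\text{in }\Om,\label{momentum}\\
D\cdot v&=0 &&\text{in }\Om,\label{incomp}\\
qn+\si\Delta_g\eta&=0 &&\text{on }\Ga_1,\label{top}\\
v_3&=0 &&\text{on }\Ga_0,\label{bottom}\\
\eta=\id,\quad v&=v_0 &&\text{at }t=0.
\end{alignat}
\end{subequations}
The normal component of \eqref{top} reads $q=\si\cH$.

By \eqref{incomp} we have $\det\nabla\eta=1$, so the rows of $a$ are
$\partial_2\eta\times\partial_3\eta$, $\partial_3\eta\times\partial_1\eta$, and
$\partial_1\eta\times\partial_2\eta$. Thus $a$ is quadratic in $\nabla\eta$, and
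$\partial_\mu a_{\mu\al}=0$. On $\Ga_1$ we have $a_{3\al}=\sqrt g\,n_\al$; in particular,
\eqref{top} is the boundary condition of \cite{DK} divided by $\sqrt g$. On $\Ga_0$ we
have $\eta_3=0$, whence $a_{31}=a_{32}=0$. It follows that
\begin{equation}\label{Gauss}
\int_\Om D\cdot X=\int_{\Ga_1}\sqrt g\,n\cdot X
\qquad\text{whenever }X_3=0\text{ on }\Ga_0.
\end{equation}

The result to be proved is the following.

\begin{theorem}\label{main}
Let $\si>0$, and let $v_0$ be a smooth vector field on $\overline\Om$ with $\dive v_0=0$
in $\Om$ and $v_{03}=0$ on $\Ga_0$. There are positive numbers $T_*$ and $C_0$,
determined by $\si$, $\norm{v_0}_3$, and $\bn{v_{03}}{4}$ alone, such that every smooth
solution of \eqref{system} on $[0,T_*)$ obeys
\begin{equation}\label{main_est}
\begin{split}
\norm v_3+\norm{\pt v}_3&+\norm{\pt^2v}_{1.5}+\norm{\pt^3v}_0\\
&+\norm q_3+\norm{\pt q}_{2.5}+\norm{\pt^2q}_1\le C_0 .
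\end{split}
\end{equation}
\end{theorem}

This contains \cite[Theorem~2.3]{DK}, which has the same hypotheses and the weaker norms
$\norm{\pt v}_{2.5}$ and $\norm{\pt q}_2$ in the conclusion.

\section{Auxiliary results}\label{sec_aux}

Set $M=\norm{v_0}_3+1$. Up to the end of Section~\ref{sec_zero}, we consider a smooth
solution for which
\begin{equation}\label{bootstrap}
\norm v_3\le M\quad\text{on }[0,T],\qquad T\le T_0 .
\end{equation}

\begin{notation}
Constants $C$ depend only on $\si$ and $M$. So does the time $T_0\in(0,1]$, which we
decrease finitely many times in order to absorb terms with a factor $CT$. Doing so does
not increase any $C$. The main quantity to be bounded is
\[
A=1+\norm{\pt v}_3+\norm{\pt^2v}_{1.5}.
\]
\end{notation}

We use without further comment the product and trace inequalities
\begin{align*}
\norm{f_1f_2}_s&\le C\norm{f_1}_2\norm{f_2}_s, && 0\le s\le2,\\
\bn{f_1f_2}{s}&\le C\bn{f_1}{1.5}\bn{f_2}{s}, && 0\le s\le1.5,\\
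\bn{f}{s}&\le C\norm f_{s+0.5}, && 0.5\le s\le 2.5,
\end{align*}
the existence of a bounded extension operator $H^{0.5}(\Ga_1)\to H^1(\Om)$, and the
embeddings $H^2(\Om)\subset L^\infty$, $H^{1.5}(\Ga_1)\subset L^\infty$, and
$H^{0.5}(\Ga_1)\subset L^4$.

We write $Q=Q(\bp\eta)$ for a function of $\bp\eta\in\RR^6$ that is real analytic near the
constant value taken by $\bp\eta$ at $t=0$. Examples are $n$, $g^{ij}$, and $\sqrt g$.
Only finitely many such functions occur.

\begin{lemma}\label{L_flow}
We have
\begin{align*}
\norm{a-I}_2+\bn{\bp^2\eta}{0.5}+\bn{Q-Q|_{t=0}}{1.5}&\le CT,\\
\norm{\nabla\eta}_2+\norm{\pt a}_2+\bn{Q}{1.5}+\bn{\pt Q}{1.5}&\le C.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L_flow}]
By \eqref{bootstrap}, $\norm{\eta-\id}_3\le MT$. This gives the bounds on $\eta$, and
also those on $a$, which is quadratic in $\nabla\eta$. For $Q$, sum its Taylor series in
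the Banach algebra $H^{1.5}(\Ga_1)$, and note that $\pt Q=Q'(\bp\eta)\bp v$.
\end{proof}

Since $\cH$ is a smooth function of $\bp\eta$ and $\bp^2\eta$, its derivative along a
family of immersions through $\eta$ depends only on the variation field $X$, and does so
linearly. We denote it by $\cH'[X]$. The next formula is classical; see for instance
\cite[Section~3]{SZ1}.

\begin{lemma}\label{L_Jacobi}
For every smooth $X\colon\Ga_1\to\RR^3$,
\[
\cH'[X]=-(\Delta_g+|b|^2)(n\cdot X)+g^{ij}(X\cdot\partial_i\eta)\,\partial_j\cH .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L_Jacobi}]
Write $X=fn+\tau^j\partial_j\eta$, with $f=n\cdot X$ and
$\tau^j=g^{ij}X\cdot\partial_i\eta$. The second part is the variation field of a
reparametrization, so it contributes $\tau^j\partial_j\cH$. In the direction $fn$, the
variations of $g_{ij}$ and $n$ are $2fb_{ij}$ and $-g^{kl}\partial_kf\,\partial_l\eta$.
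Hence the variation of $b_{ij}$ is
\[
-(\partial_i\partial_jf-\Ga^k_{ij}\partial_kf)+f\,\partial_in\cdot\partial_jn,
\]
where $\Ga^k_{ij}=g^{kl}\partial_l\eta\cdot\partial_i\partial_j\eta$ are the Christoffel
symbols. Its contraction with $g^{ij}$ is $-\Delta_gf+|b|^2f$, and the variation of
$g^{ij}$ adds $-2|b|^2f$.
\end{proof}

The third lemma is a standard type of div-curl inequality (cf.~\cite{ChSh}), which is easy
to prove on a channel. Let $\cD X=(D\cdot X,\,D\times X)$.

\begin{lemma}\label{L_Hodge}
Let $s\in\{1.5,\,3\}$, and let $X$ be a smooth vector field with $X_3=0$ on $\Ga_0$. Then
\[
\norm X_s\le C\Bigl(\norm{\cD X}_{s-1}+\Bigl|\int_\Om\overline X\Bigr|
+\min\bigl\{\bn{\overline X}{s-0.5},\,\bn{\bp X_3}{s-1.5}\bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L_Hodge}]
Denote the minimum by $m$, and put
\[
d=\norm{\dive X}_{s-1}+\norm{\curl X}_{s-1}+\Bigl|\int_\Om\overline X\Bigr| .
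\]
Let $\Lambda=(1-\bDelta)^{1/2}$ and $Y=\Lambda^{s-1}X$. Then $Y_3=0$ on $\Ga_0$, and $Y$
has the same mean as $X$. Integrating the identity
\[
|\nabla Y|^2=(\dive Y)^2+|\curl Y|^2
+\partial_\al(Y_\be\partial_\be Y_\al-Y_\al\partial_\be Y_\be),
\]
we obtain
\[
\norm{\nabla Y}_0^2=\norm{\dive Y}_0^2+\norm{\curl Y}_0^2+2\int_{\Ga_1}Y_i\,\partial_iY_3 .
\]
The last integral is at most $C\bn{\overline X}{s-0.5}\bn{\bp X_3}{s-1.5}\le Cm\norm X_s$.
By the Poincar\'e inequality,
\begin{equation}\label{tangential}
\norm{\Lambda^sX}_0^2\le C\norm Y_1^2\le C(d^2+m\norm X_s).
\end{equation}
Next, $\partial_3X$ is a linear combination of the entries of $\dive X$, $\curl X$, and
$\bp X$. Therefore
\[
\norm X_s\le Cd+C\norm{\Lambda X}_{s-1}\le Cd+\tfrac12\norm X_s+C\norm{\Lambda^sX}_0 .
\]
For the second step, extend $X$ to $\TT^2\times\RR$ by a higher-order reflection and a
cutoff in $x_3$, which commute with $\Lambda$, and apply Young's inequality
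$\lambda\mu^{s-1}\le\epsilon\mu^s+C_\epsilon\lambda^s$ to the Fourier symbols. Together
with \eqref{tangential}, this yields $\norm X_s\le C(d+m)$. Finally, replacing
$(\dive X,\curl X)$ by $\cD X$ in $d$ costs $C\norm{a-I}_2\norm X_s\le CT\norm X_s$, which
is absorbed.
\end{proof}

\section{Pressure estimates}\label{sec_pressure}

Taking the scalar product of \eqref{momentum} with $\partial_\mu\eta$ and differentiating
in time, we find
\begin{subequations}\label{gradq}
\begin{align}
-\partial_\mu q&=\partial_\mu\eta\cdot\pt v,\label{gradq0}\\
-\partial_\mu\pt q&=\partial_\mu\eta\cdot\pt^2v+\partial_\mu v\cdot\pt v,\label{gradq1}\\
-\partial_\mu\pt^2q&=\partial_\mu\eta\cdot\pt^3v+2\partial_\mu v\cdot\pt^2v
+\partial_\mu\pt v\cdot\pt v.\label{gradq2}
\end{align}
\end{subequations}
The boundary values of the pressure are read off from $q=\si\cH$. On $\Ga_1$, define
\[
\psi=n\cdot\pt^2v,\qquad L=1-\Delta_g-|b|^2,
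\]
and observe that $\bn\psi1\le CA$.

\begin{lemma}\label{L_pressure}
On the free boundary,
\begin{align}
\bn{\pt^2q+\si\bDelta\pt v_3}{0.5}&\le C+CT\norm{\pt v}_3,\label{q2}\\
\bn{\pt^3q-\si L\psi}{0.5}&\le CA^2,\label{q3}
\end{align}
and in the interior,
\begin{equation}\label{q_int}
\norm q_3+\norm{\pt q}_{2.5}+\norm{\pt^2q}_1\le C(A^2+\norm{\pt^3v}_0).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L_pressure}]
On $\Ga_1$ we have $q=-\si g^{ij}n\cdot\partial_i\partial_j\eta$, which we abbreviate as
$q=Q\,\bp^2\eta$. Then
\begin{align*}
\pt q&=Q\,\bp^2v+\pt Q\,\bp^2\eta,\\
\pt^2q&=Q\,\bp^2\pt v+2\pt Q\,\bp^2v+\pt^2Q\,\bp^2\eta,\\
\pt^3q&=Q\,\bp^2\pt^2v+3\pt Q\,\bp^2\pt v+3\pt^2Q\,\bp^2v+\pt^3Q\,\bp^2\eta,
\end{align*}
where
\[
\pt^2Q=Q'\bp\pt v+Q''(\bp v)^2,\qquad
\pt^3Q=Q'\bp\pt^2v+3Q''\bp v\,\bp\pt v+Q'''(\bp v)^3 .
\]
In each product we estimate the factor carrying $\bp^2$ in $H^{0.5}(\Ga_1)$ and all other
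factors in $H^{1.5}(\Ga_1)$, using Lemma~\ref{L_flow}. This shows at once that
$\bn q{0.5}+\bn{\pt q}{0.5}\le C$.

The first term of $\pt^2q$ equals $-\si\bDelta\pt v_3+(Q-Q|_{t=0})\bp^2\pt v$. The second
is bounded by $C$, and the third by $CT(1+\norm{\pt v}_3)$. This proves \eqref{q2}, and in
particular
\begin{equation}\label{q2A}
\bn{\pt^2q}{0.5}\le CA .
\end{equation}

In $\pt^3q$, the terms that do not contain $\pt^2v$ are bounded by $CA$. The two that do
contain it add up to $\si\cH'[\pt^2v]$, and Lemma~\ref{L_Jacobi} gives
\[
\si\cH'[\pt^2v]-\si L\psi=-\si\psi+g^{ij}(\pt^2v\cdot\partial_i\eta)\,\partial_jq .
\]
Since $\bn{\bp q}{1.5}\le CA$ by \eqref{gradq0}, we obtain \eqref{q3}.

Lastly, \eqref{gradq} bounds
$\norm{\nabla q}_2+\norm{\nabla\pt q}_{1.5}+\norm{\nabla\pt^2q}_0$ by the right side of
\eqref{q_int}. The $L^2$ norms of $q$, $\pt q$, and $\pt^2q$ are then controlled by the
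boundary estimates above and the inequality $\norm f_0\le C(\norm{\nabla f}_0+\bn f0)$.
\end{proof}

\section{Div-curl estimates}\label{sec_divcurl}

At each time, let $h$ be the solution of
\begin{equation}\label{h_def}
D\cdot Dh=h\ \text{ in }\Om,\qquad h=\pt^2q\ \text{ on }\Ga_1,\qquad
D_3h=0\ \text{ on }\Ga_0 .
\end{equation}
The operator $D\cdot D=\partial_\mu(a_{\mu\al}a_{\nu\al}\partial_\nu\,\cdot\,)$ is uniformly
elliptic with smooth coefficients, and the condition on $\Ga_0$ is the conormal one.
Hence $h$ exists, is unique, and is smooth in $(t,x)$. This smoothness is used only to
justify the computations.

Applying \eqref{Gauss} to $X=fDh$ gives Green's formula
\begin{equation}\label{Green}
\int_\Om(Dh\cdot Df+hf)=\int_{\Ga_1}\sqrt g\,(n\cdot Dh)f,\qquad f\in H^1(\Om).
\end{equation}
By extending a function $f\in H^{0.5}(\Ga_1)$ to $\Om$, we deduce
\begin{equation}\label{dual}
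\Bigl|\int_{\Ga_1}\sqrt g\,(n\cdot Dh)f\Bigr|\le C\norm h_1\bn f{0.5}.
\end{equation}
The choice $f=h$ in \eqref{Green} and \eqref{dual}, together with \eqref{q2A}, shows that
\begin{equation}\label{h_bound}
\norm h_1\le C\bn{\pt^2q}{0.5}\le CA .
\end{equation}

The next lemma says that $h$ and $\psi$ control $A$, and that $\pt^3v$ agrees with $-Dh$
up to a more regular field.

\begin{lemma}\label{L_divcurl}
We have
\begin{align}
A&\le C(1+\norm h_1+\bn\psi1),\label{A_bound}\\
\norm{\pt^3v+Dh}_{1.5}&\le CA^2.\label{Z_bound}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L_divcurl}]
We apply Lemma~\ref{L_Hodge} to $\pt v$, $\pt^2v$, and $Z=\pt^3v+Dh$. The third component
of each of these fields vanishes on $\Ga_0$. From \eqref{momentum}, \eqref{Gauss} with
$X=qe_i$, and \eqref{top}, we get
$\int_\Om\pt v_i=\si\int_{\Ga_1}\sqrt g\,\Delta_g\eta_i=0$ for $i=1,2$. Thus
\begin{equation}\label{mean}
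\int_\Om\pt^k\overline v=0,\qquad k=1,2,3.
\end{equation}
Next, $D\cdot v=0$ and $D\times\pt v=-D\times Dq=0$. Differentiating these relations in
time, we see that the entries of $\cD\pt^kv$ are linear combinations of products
$\pt^ja\,\nabla\pt^{k-j}v$ with $1\le j\le k$. As $a$ is quadratic in $\nabla\eta$,
\[
\norm{\pt a}_2\le C,\qquad \norm{\pt^2a}_2\le C(1+\norm{\pt v}_3),\qquad
\norm{\pt^3a}_{0.5}\le CA,
\]
and consequently
\begin{equation}\label{sources}
\begin{gathered}
\norm{\cD\pt v}_2\le C,\qquad \norm{\cD\pt^2v}_{0.5}\le C(1+\norm{\pt v}_3),\\
\norm{\cD\pt^3v}_{0.5}\le CA^2 .
\end{gathered}
\end{equation}

\emph{Estimate of $\pt v$:} On the torus, $\bn{\bp f}{1.5}\le C\bn{\bDelta f}{0.5}$. Hence
Lemma~\ref{L_Hodge} with $s=3$, followed by \eqref{q2} and
$\bn{\pt^2q}{0.5}\le C\norm h_1$, gives
\[
\norm{\pt v}_3\le C+C\bn{\bDelta\pt v_3}{0.5}\le C+C\norm h_1+CT\norm{\pt v}_3 .
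\]

\emph{Estimate of $\pt^2v$:} On $\Ga_1$ we have $\pt^2v_3=\psi-(n-e_3)\cdot\pt^2v$, with
$\bn{n-e_3}{1.5}\le CT$. Lemma~\ref{L_Hodge} with $s=1.5$ gives
\[
\norm{\pt^2v}_{1.5}\le C(1+\norm{\pt v}_3)+C\bn\psi1+CT\norm{\pt^2v}_{1.5}.
\]
Absorbing the last term in each of these two estimates, we arrive at \eqref{A_bound}.

\emph{Estimate of $Z$:} By \eqref{h_def}, $\cD Z=\cD\pt^3v+(h,0)$. So \eqref{h_bound},
\eqref{mean}, and \eqref{sources} imply
$\norm{\cD Z}_{0.5}+|\int_\Om\overline Z|\le CA^2$. On $\Ga_1$ we have
$\partial_i\eta\cdot Dh=\partial_ih=\partial_i\pt^2q$, and \eqref{gradq2} becomes
\[
\partial_i\eta\cdot Z=-2\partial_iv\cdot\pt^2v-\partial_i\pt v\cdot\pt v .
\]
The right side is bounded in $H^1(\Ga_1)$ by $CA^2$. Since
$\bn{\partial_i\eta-e_i}{1.5}\le CT$, it follows that
$\bn{\overline Z}1\le CA^2+CT\norm Z_{1.5}$. Lemma~\ref{L_Hodge} with $s=1.5$ and one more
absorption prove \eqref{Z_bound}.
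\end{proof}

\section{Energy estimate on the differentiated system}\label{sec_energy}

Introduce the symmetric bilinear form
\[
B(f_1,f_2)=\int_{\Ga_1}\sqrt g\,(Lf_1)f_2
=\int_{\Ga_1}\sqrt g\,\bigl(g^{ij}\partial_if_1\partial_jf_2+(1-|b|^2)f_1f_2\bigr)
\]
and the energy
\[
E=\frac12\int_\Om\bigl(|Dh|^2+h^2\bigr)+\frac\si2B(\psi,\psi).
\]

\begin{lemma}\label{L_energy}
We have
\[
\frac1CA^2\le1+E\le CA^2\qquad\text{and}\qquad\frac{dE}{dt}\le CA^3 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L_energy}]
We begin with the coefficients in $E$. By Lemma~\ref{L_flow}, the functions $a$,
$\sqrt g\,g^{ij}$, and $\sqrt g$ are within $CT$ of their flat values in $L^\infty$, and
their time derivatives are bounded by $C$ in $L^\infty$. The remaining coefficient
$\sqrt g\,|b|^2$ has the form $Q\,(\bp^2\eta)^2$. Since $H^{0.5}(\Ga_1)\subset L^4(\Ga_1)$,
\[
\bn{\sqrt g\,|b|^2}0\le CT,\qquad \bn{\pt(\sqrt g\,|b|^2)}0\le C .
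\]
These bounds suffice because $\bn{f_1f_2}0\le C\bn{f_1}1\bn{f_2}1$. Thus, for small $T_0$,
the form $B$ is bounded and coercive on $H^1(\Ga_1)$, and $E$ is comparable to
$\norm h_1^2+\bn\psi1^2$. The first assertion now follows from \eqref{h_bound},
\eqref{A_bound}, and $\bn\psi1\le CA$.

Differentiating $E$, we get
\[
\frac{dE}{dt}=\int_\Om(Dh\cdot D\pt h+h\,\pt h)+\si B(\psi,\pt\psi)+R,
\]
where $R$ collects the terms in which $\pt$ falls on a coefficient. By the preceding
paragraph, $|R|\le CA^2$. We apply \eqref{Green} with $f=\pt h$, whose trace on $\Ga_1$ is
$\pt^3q=\si L\psi+(\pt^3q-\si L\psi)$. The result is
\begin{equation}\label{identity}
\frac{dE}{dt}=\si B(\psi,\,\pt\psi+n\cdot Dh)
+\int_{\Ga_1}\sqrt g\,(n\cdot Dh)(\pt^3q-\si L\psi)+R .
\end{equation}
By \eqref{Z_bound} and Lemma~\ref{L_flow}, the function
\[
\pt\psi+n\cdot Dh=n\cdot(\pt^3v+Dh)+\pt n\cdot\pt^2v
\]
is bounded in $H^1(\Ga_1)$ by $CA^2$. The first term on the right of \eqref{identity} is
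therefore at most $CA^3$. So is the second, by \eqref{dual}, \eqref{h_bound}, and
\eqref{q3}.
\end{proof}

\section{Estimates at $t=0$}\label{sec_zero}

The boundary norm of $v_{03}$ enters the proof only through the following lemma.

\begin{lemma}\label{L_zero}
We have $A(0)\le C(1+\bn{v_{03}}4)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L_zero}]
All functions are evaluated at $t=0$, where $\eta=\id$. On $\Ga_1$ we then have $q=0$ and
$\pt q=\si\cH'[v_0]=-\si\bDelta v_{03}$, so that \eqref{gradq0} and \eqref{gradq1} give
\[
\pt v_i=0,\qquad \pt^2v_i=\si\partial_i\bDelta v_{03}-\partial_iv_0\cdot\pt v
\qquad\text{on }\Ga_1,\quad i=1,2 .
\]
We use Lemma~\ref{L_Hodge} together with \eqref{mean} and \eqref{sources}. With $s=3$, the
first identity yields $\norm{\pt v}_3\le C$. With $s=1.5$, the second then yields
$\norm{\pt^2v}_{1.5}\le C(1+\bn{v_{03}}4)$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

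It remains to integrate the energy inequality and to remove the assumption
\eqref{bootstrap}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cE=(1+E)^{1/2}$. By Lemmas~\ref{L_energy} and~\ref{L_zero}, there is a constant
$C_1$, depending only on $\si$ and $M$, such that \eqref{bootstrap} implies
\[
A\le C_1\cE,\qquad \frac{d\cE}{dt}\le C_1\cE^2,\qquad
\cE(0)\le K:=C_1(1+\bn{v_{03}}4).
\]
Set $T_*=\min\{T_0,\,1/(4C_1K)\}$, and suppose that \eqref{bootstrap} holds for some
$T<T_*$. On $[0,T]$ we then have $1/\cE\ge1/K-C_1t\ge1/(2K)$. Hence $A\le2C_1K$, and
\[
\norm{v(t)}_3\le\norm{v_0}_3+\int_0^t\norm{\pt v}_3\le\norm{v_0}_3+2C_1KT_*\le M-\frac12 .
\]
This improves \eqref{bootstrap} strictly. Since $\norm{v(t)}_3$ is continuous and equals
$M-1$ at $t=0$, we conclude that $\norm v_3\le M$ and $A\le2C_1K$ on all of $[0,T_*)$.

Finally, \eqref{h_bound} and \eqref{Z_bound} give $\norm{\pt^3v}_0\le CA^2$, and then
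\eqref{q_int} bounds the three norms of the pressure by $CA^2$. This proves
\eqref{main_est}, with $C_0=C(1+\bn{v_{03}}4)^2$.
\end{proof}

\end{document}
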